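\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ca}{\tilde\angle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title[General position for collapsing manifolds]{General position for manifolds collapsing with a lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that closed manifolds with sectional curvature bounded below collapse to a compact Alexandrov space. We show that polyhedra of dimension less than $q$ can be pushed uniformly off the region lying over a singular set of codimension $q$. Consequently, the fundamental groups of the manifolds surject onto that of the manifold part of the limit. If the limit is smooth off the singular set, Perelman's homotopy sequence remains valid up to degree $q-2$, even in the presence of extremal subsets.
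\end{abstract}
\keywords{collapsing, Alexandrov spaces, fundamental group, singular set}
\maketitle

\section{Introduction}

A basic problem in collapsing theory is to recover the topology of a collapsing manifold from its limit. Throughout, $M_i$ are closed connected Riemannian $n$-manifolds with sectional curvature at least $-1$, converging in the Gromov--Hausdorff sense to a compact Alexandrov space $X$ of dimension $k\ge2$. We fix continuous $\varepsilon_i$-approximations $h_i:M_i\to X$ with $\varepsilon_i\to0$.

When $X$ is a Riemannian manifold, Yamaguchi \cite{Yam91} showed that $M_i$ fibers over $X$. Perelman \cite{Per97} proved that $\pi_j(M_i,F_i)\cong\pi_j(X)$, where $F_i$ is the regular fiber, provided that $X$ has no proper extremal subsets. See \cite{Fuj23,JY26} for further results with mild singularities. Arbitrary singularities have been treated for $n=3,4$ in \cite{SY00,Yam12}, and for collapsing tori in \cite{BNS24}. In general $\pi_1(M_i)$ surjects onto $\pi_1(X)$ \cite{Tus95,SW01}. This leaves open whether loops that are essential in the complement of a small singular set can be killed in the part of $M_i$ lying over that set.

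We answer this question in all dimensions. Say that a compact set $S\subset X$ is \emph{singular of codimension at least $q$}, where $1\le q\le k$, if for some $\delta>0$ no point of $S$ is $(k-q+1,\delta)$-strained. A homotopy $\varphi_t:P\to M_i$ is an \emph{$\varepsilon$-homotopy} if all tracks of $h_i\circ\varphi_t$ have diameter at most $\varepsilon$.

\begin{thm}\label{main}
Let $S\subset X$ be singular of codimension at least $q$. For every $\varepsilon>0$ there is $\rho>0$ such that the following holds for all large $i$. Every map $\varphi:P\to M_i$ from a finite polyhedron of dimension less than $q$ is $\varepsilon$-homotopic to a map $\varphi'$ with
\[
d(h_i\varphi'(p),S)\ge\rho\qquad\text{for all }p\in P.
\]
The homotopy is stationary at every $p$ with $d(h_i\varphi(p),S)\ge\varepsilon$.
\end{thm}

Neither $\rho$ nor the threshold for $i$ depends on $P$ or $\varphi$. The first consequence concerns fundamental groups.

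\begin{cor}\label{pi1}
If $S$ is singular of codimension at least $3$, then $X\setminus S$ is connected, and for large $i$ there is a surjective homomorphism $\pi_1(M_i)\to\pi_1(X\setminus S)$.
\end{cor}

\begin{proof}
Any path in $X$ is a uniform limit of $h_i$-images of broken geodesics in $M_i$; we call these lifts. Since $X$ is an ANR, sufficiently close maps into a compact subset of $X\setminus S$ are homotopic in $X\setminus S$. Lifting a path and applying Theorem \ref{main} shows that $X\setminus S$ is connected.

Fix $x\notin S$ and base points $x_i$ with $h_i(x_i)\to x$, and put $K_\rho=\{d(\cdot,S)\ge\rho\}$. The theorem gives $\rho>0$ such that, for large $i$, every class in $\pi_1(M_i,x_i)$ contains a loop in $h_i^{-1}(K_\rho)$. Applying it again with $\varepsilon=\rho$, we can push a homotopy between two such loops off $h_i^{-1}(S)$ relative to its boundary. So $h_i$ induces a homomorphism $\Phi_i:\pi_1(M_i)\to\pi_1(X\setminus S)$.

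Given a loop $\gamma$ in $X\setminus S$, lift it to $M_{i'}$, with $i'$ large depending on $\gamma$. Push the lift into $h_{i'}^{-1}(K_\rho)$, and push the resulting homotopy off $h_{i'}^{-1}(S)$ relative to its boundary. Projecting back, we see that $\gamma$ is homotopic in $X\setminus S$ to a loop in $K_\rho$. Loops in $K_\rho$ lift to $M_i$ with an error that tends to zero uniformly. Hence $\Phi_i$ is onto for large $i$.
\end{proof}

Let $X_{\rm top}$ be the set of points near which $X$ is a topological manifold, possibly with boundary.

\begin{cor}\label{top}
For large $i$, the group $\pi_1(M_i)$ surjects onto $\pi_1(X_{\rm top})$. In particular, if the $M_i$ are simply connected, so is $X_{\rm top}$. If in addition $k=3$, then $X$ is homeomorphic to $S^3$ with finitely many (possibly zero) open balls removed.
\end{cor}

\begin{proof}
For $k=2$ we have $X_{\rm top}=X$. For $k\ge3$ we check that $X\setminus X_{\rm top}$ is singular of codimension at least $3$. Otherwise it contains $(k-2,1/j)$-strained points $x_j$. The spaces of directions $\Sigma_{x_j}$ have volume bounded below, so a subsequence converges without collapse to a $(k-2)$-fold suspension of a circle or an interval. By Perelman's stability theorem (see \cite{Kap07}), $\Sigma_{x_j}$ is then a sphere or a disc. A neighborhood of $x_j$ is homeomorphic to the cone over $\Sigma_{x_j}$, so $x_j\in X_{\rm top}$, a contradiction.

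If $k=3$, a point outside $X_{\rm top}$ has link $\R P^2$, which makes $X_{\rm top}$ nonorientable. So in the simply connected case $X$ is a compact simply connected $3$-manifold, and the Poincar\'e conjecture gives the last assertion.
\end{proof}

Next suppose that $X\setminus S$ is a smooth Riemannian manifold without boundary. Yamaguchi's theorem, in its local form \cite{Yam91,SY00}, gives for each compact smooth domain $D\subset X\setminus S$ and all large $i$ a fiber bundle $N_i(D)\to D$. Here $N_i(D)\subset M_i$ agrees with $h_i^{-1}(D)$ except over an $o(1)$-neighborhood of $\partial D$, and the projection is $o(1)$-close to $h_i$. Let $F_i$ be the fiber over a base point $x$. In the following statement $S$ may contain extremal subsets.

\begin{cor}\label{seq}
Suppose that $X\setminus S$ is smooth and $S$ is singular of codimension at least $q\ge3$. Then for large $i$,
\[
\pi_j(M_i,F_i)\cong\pi_j(X\setminus S),\qquad 1\le j\le q-2,
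\]
and the kernel of $\pi_1(F_i)\to\pi_1(M_i)$ is central.
\end{cor}

\begin{proof}
By two applications of Theorem \ref{main}, there are compact domains $D_1\subset D_2$ such that, for large $i$:
\begin{itemize}
\item polyhedra of dimension less than $q$ can be pushed into $N_i(D_1)$, keeping fixed the points mapped to $F_i$;
\item they can also be pushed into $N_i(D_2)$, keeping fixed the points mapped to $N_i(D_1)$.
\end{itemize}
Since $\pi_j(N_i(D),F_i)=\pi_j(D)$, this identifies $\pi_j(M_i,F_i)$, for $j\le q-2$, with the image $I_j$ of $\pi_j(D_1)\to\pi_j(D_2)$.

The map $I_j\to\pi_j(X\setminus S)$ is onto. Indeed, lift a given sphere to a disc in some $M_{i'}$ with boundary in $F_{i'}$, and argue as in Corollary \ref{pi1}. It is also injective: a homotopy in $X\setminus S$ between two spheres in $D_1$ lifts to some $M_{i'}$, where it can be pushed into $N_{i'}(D_2)$ relative to its boundary.

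Finally, a loop in $F_i$ that bounds a disc in $M_i$ bounds one in $N_i(D_2)$. It therefore comes from $\pi_2(D_2)$, whose image in the fundamental group of the fiber is central.
\end{proof}

Fukaya and Yamaguchi \cite{FY92} conjectured that the fundamental group of a nonnegatively curved $n$-manifold has an abelian subgroup of index at most $C(n)$. See \cite{MRW08,KPT10,KPT18,Wie26} for partial results and related conjectures. We do not prove this conjecture, but we obtain a uniform bound on the index along the following kind of sequence.

\begin{cor}
In the situation of Corollary \ref{seq}, suppose that $\pi_1(M_i)$ is finite and $F_i$ is aspherical. Then for large $i$ the group $\pi_1(F_i)$ is abelian, and its image is a normal abelian subgroup of $\pi_1(M_i)$ with quotient $\pi_1(X\setminus S)$.
\end{cor}

\begin{proof}
By Corollary \ref{seq}, the image is $\ker\Phi_i$, and the center of $\pi_1(F_i)$ has finite index. By Schur's theorem the commutator subgroup of $\pi_1(F_i)$ is finite. It is trivial because $\pi_1(F_i)$ is torsion-free.
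\end{proof}

We now describe the proof of Theorem \ref{main}. Perelman \cite{Per93} constructed strictly concave functions near any point of an Alexandrov space; see also \cite{Kap02}. Kapovitch \cite{Kap05} observed that their lifts to a collapsing manifold remain strictly concave in $k$ directions. We use this observation with parameters.

Near a point strained in $\ell$ directions, the lift defines a tube in $M_i$ that fibers over an $\ell$-cube. Morse theory shows that the fiber is $(k-\ell-1)$-connected relative to its boundary; see Proposition \ref{tube}. A polyhedron can therefore be pushed out of the tube without changing its strainer coordinates. Keeping these coordinates fixed lets us combine the local deformations, although the singular set need not be a polyhedron. This is done in Section \ref{proof}.

\begin{exmp}
A Ricci bound cannot replace the sectional bound. Ricci-flat Kummer metrics on the simply connected K3 surface converge to $X=T^4/\{\pm1\}$, and $\pi_1(X_{\rm top})=\Z^4\rtimes\Z/2$. The constant sequence $X$ shows also that the $M_i$ cannot be replaced by Alexandrov spaces.
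\end{exmp}

\begin{rmk}
The ranges of dimensions are sharp. Let $X$ be the spherical suspension of a round $(k-1)$-sphere of radius less than one, and let $S$ consist of its two poles, so that $q=k$. Then $X$ is a limit of positively curved $k$-spheres, whereas $\pi_{k-1}(X\setminus S)=\Z$.
\end{rmk}

\section{Tubes with a lower curvature bound}

We use the basic theory of Alexandrov spaces from \cite{BGP92}. We write $|yz|$ for distance and $\ca$ for comparison angles. A point $x$ is \emph{$(\ell,\delta)$-strained} by $a_1,b_1,\dots,a_\ell,b_\ell$ if $\ca a_jxb_j>\pi-\delta$ for all $j$, and the comparison angles at $x$ between points with different indices exceed $\pi/2-\delta$. Let $Z(\ell,\delta)$ be the compact set of points of $X$ that are not $(\ell+1,\delta)$-strained, with $Z(-1,\delta)=\emptyset$. We give $\R^\ell$ the maximum norm. The letter $C$ denotes constants depending only on $n$.

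Call a quadratic form $Q_z$ an \emph{upper Hessian} of a function $f$ at $z$ if, for some vector $w$,
\[
f(\exp_zv)\le f(z)+\langle w,v\rangle+\tfrac12Q_z(v)+o(|v|^2).
\]
We need the following form of the smoothing of Greene--Wu \cite{GW73} and Wu \cite{Wu87}.

\begin{prop}\label{smooth}
Let $f$ be Lipschitz near a compact subset $K$ of a Riemannian manifold $(M,g)$. Suppose that $f$ has uniformly bounded upper Hessians $Q_z$ there, with $Q_z\le\lambda g$ and $\tr_VQ_z\le\mu$ for all $p$-planes $V$. Then for every $\eta>0$ there is a smooth $f'$ such that, on $K$,
\[
|f-f'|<\eta,\qquad\Hess f'\le(\lambda+\eta)g,\qquad\tr_V\Hess f'\le\mu+\eta.
\]
Moreover, $\nabla f'(z)$ is $\eta$-close to the convex hull of the parallel translates of the gradients of $f$ in $B(z,\eta)$.
\end{prop}

\begin{proof}
Let $f'(z)$ be the average of $f\circ\exp_z$ against a radial mollifier of small support. In a local orthonormal frame $e_j$, this is an average of functions $f\circ\Psi_v$, where $\Psi_v(z)=\exp_z\sum v_je_j(z)$. The maps $\Psi_v$ tend to the identity in $C^2$ as $v\to0$, so $f\circ\Psi_v$ satisfies the hypotheses up to errors $o(1)$.

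In particular $f\circ\Psi_v$ is semiconcave. The singular part of its distributional Hessian is nonpositive, and the absolutely continuous part satisfies the two bounds up to $o(1)$. Both bounds are preserved under averaging. The statement on gradients follows by differentiating under the integral.
\end{proof}

\begin{prop}\label{tube}
Let $0\le\ell\le k-1$ and $\delta>0$. There are $\delta',\tau>0$ with the following property. Every $(\ell,\delta')$-strained point of $X$ has a neighborhood $U$, together with a $1$-Lipschitz map $u:X\to\R^\ell$ and smooth maps $u^i:M_i\to\R^\ell$ satisfying $\sup|u^i-u\circ h_i|\to0$, such that:
\begin{enumerate}
\item The fibers of $u$ on $U\cap Z(\ell,\delta)$ are discrete.
\item Let $y\in U$, let $r>0$ be sufficiently small, and let $I$ be the cube $\{t:|t-u(y)|\le\tau r/2\}$. For large $i$ there is a compact domain $T_i\subset M_i$ such that $u^i:T_i\to I$ is a trivial bundle, whose fiber $W_i$ is $(k-\ell-1)$-connected relative to $\partial W_i$.
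\item Write $\partial'T_i\cong I\times\partial W_i$ for the side of this tube. Then $h_i(T_i)\subset B(y,1.1r)$, and every $z$ with $u^i(z)\in I$ and $h_i(z)\in B(y,0.9r)$ lies in $T_i\setminus\partial'T_i$.
\end{enumerate}
\end{prop}

\begin{proof}
We choose $\tau$ small in terms of $n$ and $\delta$, then $\kappa\le\tau/100$ small, and then $\delta'$ small in terms of $\kappa$.

\emph{Step 1: strainer coordinates.} Let $a_j,b_j$ strain the given point, and let $U$ be a small ball around it, such that they also strain all points of a much larger concentric ball. Put $u_j=d(a_j,\cdot)$, $v_j=d(b_j,\cdot)$ and $u=(u_1,\dots,u_\ell)$. Lift $a_j,b_j$ to $M_i$, and smooth their distance functions by Proposition \ref{smooth} to obtain $u_j^i,v_j^i$.

Over a neighborhood of $\overline U$, any directions to the lifts of $a_j$ and $b_j$ are almost opposite, and directions with different indices are almost orthogonal. So there, for large $i$,
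\begin{equation}\label{strain}
|\nabla u^i_j+\nabla v^i_j|\le\kappa,\qquad
|\langle\nabla u^i_j,\nabla u^i_{j'}\rangle-\delta_{jj'}|\le\kappa,\qquad
\Hess u^i_j,\ \Hess v^i_j\le C_1g_i,
\end{equation}
where $C_1$ is independent of $i$. In the limit, $u_j+v_j$ is locally $\kappa$-Lipschitz on $U$.

\emph{Step 2: a partially concave function.} This step follows \cite{Per93,Kap02,Kap05}. Fix $y\in U$, lifts $y_i\in M_i$, and a finite $\tau$-net $\{\xi_\alpha\}$ in $\Sigma_y$. For small $\nu$, each ball $B(\xi_\alpha,\tau)$ contains $N\ge c\nu^{1-k}$ directions of shortest paths that are pairwise $3\nu$ apart, with $c>0$ independent of $\nu$. On the other hand, a $\nu$-separated subset of the $\nu$-neighborhood of a great sphere $S^{k-2}\subset S^{n-1}$ has at most $C\nu^{2-k}$ points. Fix $\nu$ so that this number is at most $N/2$.

For small $R$, let $q_{\alpha\beta}$, $1\le\beta\le N$, be the points at distance $R$ from $y$ in these directions. We may assume that $\ca q_{\alpha\beta}yq_{\alpha\beta'}>2\nu$ for $\beta\ne\beta'$, and that
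\begin{equation}\label{R}
1/(2R)>20n\ell C_1.
\end{equation}
Put $\Lambda=(8n+2)/\sin^2\nu$ and $\phi(t)=t-\Lambda t^2/(2R)$, and define
\[
f(z)=\min_\alpha\frac1N\sum_\beta\phi\bigl(|q_{\alpha\beta}z|-R\bigr).
\]
The triangle inequality gives $|q_{\alpha\beta}z|-R\ge-|yz|$. If $\xi_\alpha$ is $\tau$-close to a direction from $y$ to $z$, Toponogov's theorem gives
\begin{equation}\label{hinge}
|q_{\alpha\beta}z|-R\le-|yz|\cos2\tau+C|yz|^2/R\qquad\text{for all }\beta.
\end{equation}
Hence $|f+d(y,\cdot)|\le\tau r$ on $B(y,4r)$ for all small $r$.

Lift the points $q_{\alpha\beta}$ and define a function on $M_i$ by the same formula. Let $z\in B(y_i,4r)$, with $r$ small and $i$ large. Choose $\alpha$ realizing the minimum at $z$, and let $\zeta_\beta$ be directions from $z$ to the lifts of $q_{\alpha\beta}$. These directions are $\nu$-separated. By Hessian comparison, an upper Hessian of the lifted function at $z$ is
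\[
Q_z=\frac4Rg_i-\frac{\Lambda}{RN}\sum_\beta\zeta_\beta\otimes\zeta_\beta.
\]
If $V\subset T_zM_i$ has dimension $n-k+1$, then at least half of the $\zeta_\beta$ make an angle at least $\nu$ with $V^\perp$. Therefore
\[
\tr_VQ_z\le\frac{4n}R-\frac{\Lambda\sin^2\nu}{2R}=-\frac1R.
\]
Proposition \ref{smooth} now gives smooth functions $f_i$ on $B(y_i,3r)$ with
\begin{gather}
|f_i+d(y_i,\cdot)|\le2\tau r,\qquad|\nabla f_i|\le1+\tau,\qquad\Hess f_i\le(\tau/r)g_i,\label{f1}\\
\tr_V\Hess f_i\le-1/(2R)\qquad\text{whenever }\dim V=n-k+1.\label{f2}
\end{gather}

\emph{Step 3: proof of (1).} Suppose that $u(z)=u(y)$ and that $r=|yz|>0$ is small. Then $|v_j(z)-v_j(y)|\le\kappa r$, so $\ca a_jzy$ and $\ca b_jzy$ are $C\tau$-close to $\pi/2$. By \eqref{hinge}, one of the points $q_{\alpha\beta}$ satisfies $\ca yzq_{\alpha\beta}\ge\pi-C\sqrt\tau$. Take $w$ on a shortest path from $z$ to that point, with $|zw|=r$. Then also $\ca yzw\ge\pi-C\sqrt\tau$.

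The three comparison angles at $z$ between $a_j,y,w$ sum to at most $2\pi$, and the same holds with $b_j$ in place of $a_j$. It follows that
\[
u_j(w)-u_j(z)\le C\sqrt\tau\,r,\qquad v_j(w)-v_j(z)\le C\sqrt\tau\,r.
\]
The sum of the two left sides is at least $-\kappa r$. So both have absolute value at most $C\sqrt\tau\,r$, and $\ca a_jzw$, $\ca b_jzw$ are $C\sqrt\tau$-close to $\pi/2$. Adding the pair $(y,w)$ to the strainer shows that $z$ is $(\ell+1,\delta)$-strained. This proves (1).

\emph{Step 4: the tube.} Define
\[
T_i=\{z\in B(y_i,3r):f_i(z)\ge-r,\ u^i(z)\in I\},\qquad\partial'T_i=T_i\cap\{f_i=-r\}.
\]
Compactness and (3) follow from \eqref{f1}.

Let $z\in\partial'T_i$, and let $\zeta$ be a direction from $z$ to $y_i$. Integrating the Hessian bound in \eqref{f1} along the corresponding geodesic gives $df_i(\zeta)\ge1-C\tau$. Hence $|\nabla f_i-\zeta|\le C\sqrt\tau$. The values of $u_j^i$ at $z$ and $y_i$ differ by at most $\tau r$, and so do those of $v_j^i$. The Hessian bounds in \eqref{strain} thus give $du^i_j(\zeta)\ge-C\tau$ and $dv^i_j(\zeta)\ge-C\tau$. As these two numbers sum to at most $\kappa$, we obtain
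\begin{equation}\label{side}
|\nabla f_i|\ge1-C\tau,\qquad
|\langle\nabla f_i,\nabla u^i_j\rangle|+|\langle\nabla f_i,\nabla v^i_j\rangle|\le C\sqrt\tau\qquad\text{on }\partial'T_i.
\end{equation}
So $u^i$ is a proper submersion both on $T_i$ and on $\partial'T_i$. By Ehresmann's theorem,
\[
(T_i,\partial'T_i)\cong I\times(W_i,\partial W_i).
\]

\emph{Step 5: connectivity.} Put $s=\tau r/8$, $\bar u_j=u^i_j-u_j(y)$ and $\bar v_j=v^i_j-v_j(y)$. On $T_i$ we have $|\bar u_j|\le4s$ and $|\bar u_j+\bar v_j|\le s/2$. Choose a smooth convex nondecreasing function $\chi$, with $\chi=0$ on $(-\infty,s]$ and $\chi'=10$ on $[2s,\infty)$. Set
\[
G=f_i+\sum_{j=1}^\ell\bigl(\chi(\bar u_j)+\chi(\bar v_j)\bigr).
\]
Near any point, at most one of the two terms with index $j$ is nonzero.

By \eqref{side}, the field $-\nabla G$ points strictly out of $T_i$ along $\partial'T_i$. On the face $\bar u_j=4s$ we have $\chi'(\bar u_j)=10$, and on the face $\bar u_j=-4s$ we have $\chi'(\bar v_j)=10$. By \eqref{strain}, the field $-\nabla G$ points strictly inward across all these faces.

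At any point, the terms of $\Hess G$ involving $\chi''$ vanish on a subspace of codimension at most $\ell$. On that subspace,
\[
\Hess G\le\Hess f_i+20\ell C_1g_i.
\]
By \eqref{R} and \eqref{f2}, the right side has negative trace on every $(n-k+1)$-plane, so it has at least $k$ negative eigenvalues. Thus $\Hess G$ has at least $k-\ell$ negative eigenvalues everywhere.

After a $C^2$-small perturbation, $G$ is a Morse function with the same properties. The stable manifolds of $-\nabla G$ then have codimension at least $k-\ell$. A disc of dimension less than $k-\ell$ with boundary in $\partial'T_i$ can be perturbed, relative to its boundary, to miss them. The flow carries the perturbed disc into $\partial'T_i$, and the exit time is continuous by transversality. Hence $(T_i,\partial'T_i)$ is $(k-\ell-1)$-connected, and so is $(W_i,\partial W_i)$.
\end{proof}

\section{Proof of the theorem}\label{proof}

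Call a compact set $A\subset X$ \emph{$m$-avoidable} if for every $\varepsilon>0$ there is $\rho>0$ such that, for large $i$, every map $\varphi$ from a finite polyhedron of dimension at most $m$ to $M_i$ is $\varepsilon$-homotopic to a map $\varphi'$ with $d(h_i\varphi',A)\ge\rho$.

\begin{prop}\label{union}
Compact subsets and finite unions of $m$-avoidable sets are $m$-avoidable. If $A'\subset A$ are compact, $A'$ is $m$-avoidable, and every compact subset of $A\setminus A'$ is $m$-avoidable, then $A$ is $m$-avoidable.
\end{prop}

\begin{proof}
The statement on subsets is clear. For a union of two sets, push to distance $\rho$ from the first, and then push off the second by a homotopy of size less than $\rho/2$. For the last statement, push to distance $\rho$ from $A'$, and then push off $\{a\in A:d(a,A')\ge\rho/4\}$ by a homotopy of size less than $\rho/4$.
\end{proof}

\begin{prop}\label{local}
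With the notation of Proposition \ref{tube}, every compact set $A\subset U\cap Z(\ell,\delta)$ is $(k-\ell-1)$-avoidable.
\end{prop}

\begin{proof}
We prove the following stronger property.
\begin{enumerate}
\item[$(*)$] For every $\varepsilon>0$ there is $\rho>0$ such that, for every $\eta>0$ and all large $i$, the required $\varepsilon$-homotopy can be chosen so that $u\circ h_i$ varies by at most $\eta$ along each track.
\end{enumerate}
This property also passes to finite unions. We argue by induction on the number of coordinates $u_j$ that are not constant on $A$. Fix $\varepsilon>0$.

Let $t\in u(A)$. By Proposition \ref{tube}(1), the set $A\cap u^{-1}(t)$ is finite. Choose $r<\varepsilon/10$ so small that the balls of radius $2r$ around its points are disjoint and the tubes of Proposition \ref{tube} exist at all these points. Choose a small cube $I_t$ centered at $t$. By compactness we may assume that every point of $A$ over the doubled cube $2I_t$ lies within $r/2$ of $A\cap u^{-1}(t)$.

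Let $T_i^t$ be the disjoint union of these tubes, restricted to $I_t$. By Proposition \ref{tube}(3), there is $\rho_t>0$ such that for large $i$,
\begin{equation}\label{inside}
u^i(z)\in I_t\quad\text{and}\quad d(h_i(z),A)<\rho_t
\quad\Longrightarrow\quad z\in T^t_i\setminus\partial'T^t_i.
\end{equation}

Choose a cubical grid in $\R^\ell$ so fine that every closed cell $J$ meeting $u(A)$ lies in some cube $I_{t(J)}$. Let $H$ be the union of the grid hyperplanes. For each coordinate that is constant on $A$, we arrange that its value is not a grid value. Then
\[
A'=A\cap u^{-1}(H)
\]
is a finite union of compact sets with fewer nonconstant coordinates, and it is empty if $u$ is constant on $A$. In either case $A'$ satisfies $(*)$.

We now choose three constants.
\begin{itemize}
\item Let $\rho_0>0$ be smaller than all $\rho_{t(J)}$, and smaller than half the distance from $u(A)$ to the closed cells that miss it.
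\item Let $\rho_1$ be given by $(*)$ for $A'$, for homotopies of size $\min\{\varepsilon,\rho_0\}/2$.
\item Let $\sigma>0$ be much smaller than the mesh of the grid, and such that
\begin{equation}\label{strip}
a\in A,\quad d(u(a),H)\le3\sigma\quad\Longrightarrow\quad d(a,A')<\rho_1/2.
\end{equation}
If $A'$ is empty, this means that there is no such $a$.
\end{itemize}
None of these constants depends on $\eta$.

Let $\varphi:P\to M_i$ be given, with $\dim P\le k-\ell-1$. For each cell $J$ meeting $u(A)$, restrict $T_i^{t(J)}$ to the smaller cube $J'=\{t\in J:d(t,H)\ge\sigma/2\}$. This gives finitely many disjoint domains of the form $J'\times W$, where each component of $W$ is $(k-\ell-1)$-connected relative to its boundary. Triangulate $M_i$ so that these domains and their sides are subcomplexes. After an arbitrarily small homotopy and a subdivision, $\varphi$ is simplicial.

On the polyhedron $\varphi^{-1}(J'\times W)$, the $W$-component of $\varphi$ can be deformed into $\partial W$, relative to $\varphi^{-1}(J'\times\partial W)$. Keep the $J'$-component fixed. Multiply the time parameter by a function of the $J'$-component that vanishes near $\partial J'$ and equals one where $d(\cdot,H)\ge\sigma$. These deformations extend by the stationary homotopy to all of $P$. They preserve $u^i$ and have size at most $\varepsilon/3$. By \eqref{inside} and the choice of $\rho_0$, the resulting map $\varphi_1$ satisfies
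\begin{equation}\label{clear}
d(u^i\varphi_1(p),H)\ge\sigma\quad\Longrightarrow\quad d(h_i\varphi_1(p),A)\ge\rho_0.
\end{equation}

Now apply $(*)$ for $A'$ to $\varphi_1$, allowing $u\circ h_i$ to vary by at most $\min\{\eta,\sigma\}/2$. We obtain $\varphi_2$ with $d(h_i\varphi_2,A')\ge\rho_1$. Let $p\in P$.

If $d(u^i\varphi_1(p),H)\ge\sigma$, then \eqref{clear} gives $d(h_i\varphi_2(p),A)\ge\rho_0/2$.

Otherwise $d(uh_i\varphi_2(p),H)\le2\sigma$ for large $i$. Suppose that some $a\in A$ were at distance less than $\min\{\sigma,\rho_1/2\}$ from $h_i\varphi_2(p)$. Then $d(u(a),H)\le3\sigma$, and \eqref{strip} would give $d(h_i\varphi_2(p),A')<\rho_1$, which is false.

So $(*)$ holds for $A$ with $\rho=\min\{\rho_0/2,\rho_1/2,\sigma\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $\ell\le k-1$ that $Z(\ell,\delta)$ is $(k-\ell-1)$-avoidable for every $\delta>0$. This is trivial for $\ell=-1$. For $\ell\ge0$, let $\delta'$ be given by Proposition \ref{tube}, and put
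\[
A=Z(\ell,\delta),\qquad A'=A\cap Z(\ell-1,\delta').
\]
By induction $A'$ is $(k-\ell)$-avoidable, hence $(k-\ell-1)$-avoidable. Every point of $A\setminus A'$ is $(\ell,\delta')$-strained. So any compact subset of $A\setminus A'$ is a finite union of compact sets to which Proposition \ref{local} applies. Proposition \ref{union} completes the induction.

Since $S\subset Z(k-q,\delta)$ for some $\delta$, the set $S$ is $(q-1)$-avoidable. Take an $(\varepsilon/4)$-homotopy $\varphi_t$ from $\varphi$ that ends at distance at least $\rho$ from $S$. Let $\lambda:P\to[0,1]$ be continuous, equal to one where $d(h_i\varphi,S)\le\varepsilon/2$, and equal to zero where $d(h_i\varphi,S)\ge\varepsilon$. The homotopy $\varphi_{t\lambda(p)}(p)$ is stationary where required, and it ends at distance at least $\min\{\rho,\varepsilon/4\}$ from $S$.
\end{proof}

\end{document}
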